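\documentclass[11pt,leqno]{amsart}

\usepackage[english]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\scshape{Definition}}
\newtheorem{remark}[theorem]{\scshape{Remark}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}

\title{Random generation of regular branch pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

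\begin{abstract}
  We prove that two Haar-random elements of a finitely generated
  regular branch pro-$p$ group generate an open subgroup with
  probability~$1$.  This applies to the congruence completions of the
  Grigorchuk group, of the Gupta--Sidki groups and of all regular
  branch multi-EGS groups.  It follows that these pro-$p$ groups have
  lower rank~$2$ and contain $2$-generated subgroups of every
  Hausdorff dimension.  We also deduce that two long random walks on
  the Grigorchuk group generate a finite-index subgroup with
  probability tending to~$1$.
\end{abstract}

\maketitle

\section{Introduction}

Branch groups act on rooted trees in such a way that, at every level,
a subgroup of finite index splits as a direct product over the
vertices of that level.  The best known examples, the Grigorchuk group
and the Gupta--Sidki groups, are regular branch: the same direct
factor reappears at all levels.  Their completions are just infinite
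pro-$p$ groups, and branch groups make up one of the two classes into
which the just infinite pro-$p$ groups are divided; see
\cite{Gr00,BGS03}.  The definitions that we need are recalled in
Section~\ref{sec:prelim}.

For a profinite group $\Gamma$ and $k \in \mathbb{N}$, let
$Q(\Gamma,k)$ be the probability that $k$ independent Haar-random
elements topologically generate an open subgroup.  The problem of
deciding when $Q(\Gamma,k)=1$ for some $k$ goes back to
Mann~\cite{Ma96}.  By the Borel--Cantelli lemma, polynomial subgroup
growth is sufficient; among pro-$p$ groups this covers precisely the
$p$-adic analytic ones~\cite{LuSe03}.  Barnea and Larsen~\cite{BaLa04}
showed that it is not necessary: one has $Q(\Gamma,2)=1$ for compact
open subgroups of semisimple groups over local fields of positive
characteristic, subject to a separability condition.  Their result
belongs to the theory of linear groups.

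For branch groups neither approach is available.  They are not linear,
and the completions of the Grigorchuk and Gupta--Sidki groups have
subgroup growth of type $n^{\log n}$, by work of Barnea and
Schlage-Puchta~\cite{BaSP20}.  Their random subgroups have been
studied from other points of view.  Ab\'ert~\cite{Ab05} proved that
random elements of a weakly branch profinite group generate a free
abstract group.  Fari\~na-Asategui and Radi~\cite{FaRa25} showed that,
in super strongly fractal branch groups, this free group acts freely
on the boundary of the tree.  Results on the size of random subgroups
concern iterated wreath products, where the labels of a random element
are independent.  Bhattacharjee~\cite{Bh94} treated wreath products of
alternating groups.  Ab\'ert and Vir\'ag~\cite{AbVi05} proved that
three random elements of the infinitely iterated wreath product of
cyclic groups of order~$p$, which is not finitely generated, almost
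surely generate a subgroup of Hausdorff dimension~$1$.  To our
knowledge, Mann's problem has not been decided for any just infinite
branch pro-$p$ group.

\smallskip

In this paper we solve the problem for all regular branch pro-$p$
groups, with the least possible number of elements.

\begin{theorem}\label{thm:main}
  Let $\Gamma$ be a finitely generated regular branch pro-$p$ group.
  Then $Q(\Gamma,2)=1$.
\end{theorem}

\noindent If $\Gamma$ is not finitely generated, then clearly
$Q(\Gamma,k)=0$ for all~$k$.  The theorem applies to the closure of
every finitely generated regular branch group of $p$-adic
automorphisms.  This includes the Grigorchuk group and the regular
branch GGS-groups, multi-EGS groups and \v{S}uni\'{c} groups.

Self-similarity plays no role in the proof.  What matters is an
effective congruence subgroup property that holds uniformly along the
tree.  We call a closed, spherically transitive group $\Gamma$ of
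$p$-adic automorphisms \emph{uniformly branch} if there exists
$D \in \mathbb{N}$ such that
\begin{equation}\label{equ:uniform}
  \St_{\Gamma^v}(D) \subseteq \Phi(K_v) \qquad \text{for every vertex $v$.}
\end{equation}
Here $\Gamma^v$ is the group induced by the stabiliser of $v$ on the
subtree below~$v$, and $K_v \le \Gamma^v$ is the rigid stabiliser
of~$v$.  Theorem~\ref{thm:main} is a special case of the next result.

\begin{theorem}\label{thm:uniform}
  Let $\Gamma$ be a uniformly branch group.  Then $Q(\Gamma,2)=1$.
\end{theorem}

\begin{remark}
  We do not know whether the conclusion holds for just infinite branch
  pro-$p$ groups that fail~\eqref{equ:uniform}.  Regular branch
  profinite groups that are not pro-$p$ are not treated here either.
\end{remark}

One step of our proof is akin to the work of Klopsch and
Thillaisundaram~\cite{KlTh25} on normal subgroups of multi-EGS groups.
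They bound numbers of generators one layer $\St(l)/\St(l+1)$ at a
time.  The layers are iterated twisted direct sums; in their setting
these modules are uniserial, so that each layer costs one generator,
and an effective congruence subgroup property limits the number of
layers to be considered.  We also count layer by layer, for the vertex
stabilisers in a random subgroup.  Uniseriality is then lost, but a
weak form of it, due to Kov\'acs and Newman~\cite{KoNe88}, survives.
It allows us to show that, in the finite quotient at level~$j$, these
stabilisers need only $o(p^j)$ generators, whereas Schreier's formula
provides a positive multiple of~$p^j$.  The surplus consists of
relations.  We prove that the values of these relations in the random
subgroup fill out any two rigid stabilisers at level~$j$
independently, and commutators then produce an open subgroup.

\smallskip

We turn to some consequences.  The \emph{lower rank} of a pro-$p$
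group is the least $r$ such that the $r$-generated open subgroups form
a base of neighbourhoods of the identity; compare~\cite{LuSh94}.

\begin{corollary}\label{cor:lower-rank}
  Every uniformly branch group has lower rank~$2$.
\end{corollary}

Fari\~na-Asategui, Garaialde Oca\~na and Uria-Albizuri~\cite{FGU25}
proved that, in the closure of a finitely generated regular branch
group, every number in $[0,1]$ is the Hausdorff dimension of a
finitely generated closed subgroup.  In our setting two generators are
always enough.

\begin{corollary}\label{cor:spectrum}
  Let $\Gamma$ be a uniformly branch group and let $\alpha \in [0,1]$.
  Then $\Gamma$ has a $2$-generated closed subgroup of Hausdorff
  dimension~$\alpha$ with respect to the level stabilisers.
\end{corollary}

Finally, we obtain a statement about the abstract groups themselves.

\begin{corollary}\label{cor:walks}
  Let $L$ be the Grigorchuk group or a torsion GGS-group, for instance
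  a Gupta--Sidki group.  Let $\tau$ be a probability measure on $L$
  whose support contains $1$ and generates~$L$, and let $y_n, z_n$ be
  independent with distribution~$\tau^{*n}$.  Then the probability
  that $\langle y_n,z_n \rangle$ has finite index in~$L$ tends to $1$
  as $n \to \infty$.
\end{corollary}

\noindent\textit{Organisation.}  Section~\ref{sec:prelim} fixes
terminology, and Section~\ref{sec:uniform} establishes the basic
properties of uniformly branch groups.  Section~\ref{sec:modules}
contains the layer-by-layer bound for numbers of generators.  In
Section~\ref{sec:lifts} we study random lifts from a finite quotient,
and in Section~\ref{sec:orbits} the orbits of a random subgroup and of
its vertex stabilisers.  The results stated above are proved in
Section~\ref{sec:proofs}.

\medskip

\noindent\textit{Notation.}  Throughout, $p$ is any prime.  Subgroups
of profinite groups are closed, homomorphisms are continuous and
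generation is topological, unless we speak of abstract groups.  For a
pro-$p$ group $P$ we write $d(P)$ for the minimal number of
generators, $\Phi(P)$ for the Frattini subgroup and $\gamma_t(P)$ for
the $t$th term of the lower central series.  Commutators are
left-normed, and permutations act on the right.

\section{Preliminaries}\label{sec:prelim}

\subsection{The \texorpdfstring{$p$}{p}-adic tree and its layers}
The vertices of the $p$-adic tree $T$ are the finite words over the
alphabet~$\Fp$.  We write $X_j$ for the set of words of length~$j$,
and $T_v$ for the subtree of all words with prefix~$v$; these words
are said to lie \emph{below}~$v$.  The group $W$ of \emph{$p$-adic
  automorphisms} consists of all $g \in \Aut T$ such that
\[
  (vx)^g = v^g \, (x + g(v)) \qquad \text{for all vertices $v$ and all $x \in \Fp$,}
\]
with suitable labels $g(v) \in \Fp$.  It is a Sylow pro-$p$ subgroup
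of $\Aut T$.  For $\Gamma \le W$, the kernel of the action on $X_j$ is
denoted by $\St_\Gamma(j)$.

If a group acts on a finite set $\Omega$, we regard the space
$\Fp^\Omega$ of functions as a left module via
$(g \cdot m)(\omega) = m(\omega^g)$.  We write $e_\omega$ for the
characteristic function of $\omega \in \Omega$, and
$m^g = g^{-1} \cdot m$, so that $e_\omega^{\, g} = e_{\omega^g}$.  The
form $\langle m,m' \rangle = \sum_\omega m(\omega) m'(\omega)$ is
invariant.  We put
\[
  M_j = \Fp^{X_j}.
\]
Reading off labels identifies the layer $\St_W(j)/\St_W(j+1)$, under
conjugation, with the module~$M_j$.

\subsection{Rigid stabilisers and regular branch groups}
Let $\Gamma$ be a closed group of automorphisms of a regular rooted
tree, and let $v$ be a vertex.  We write $\Gamma_v$ for the stabiliser
of $v$ and $\Gamma^v$ for the image of $\Gamma_v$ in $\Aut T_v$.  The
\emph{rigid stabiliser} $K_v$ consists of the elements of $\Gamma$
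that fix all vertices outside~$T_v$.  We identify it with its image
in~$\Gamma^v$, which is a normal subgroup.  The direct product of the
groups $K_v$, for $v$ at level~$j$, is a normal subgroup $\Rist(j)$
of~$\Gamma$, and $\Rist(j+1) \subseteq \Rist(j)$.

The group $\Gamma$ is \emph{spherically transitive} if it is
transitive on each level.  It is \emph{regular branch} if, in
addition, the following two conditions hold once the subtrees $T_v$
are identified with the whole tree: we have
$\Gamma^v \subseteq \Gamma$ for all~$v$, and there is an open subgroup
$K \le \Gamma$ that contains the product $K \times \dots \times K$
taken over the vertices at level~$1$.  In this case
$K \subseteq K_v$ for all~$v$.

\subsection{Cocycles of a free pro-\texorpdfstring{$p$}{p} group}
Let $F$ be the free pro-$p$ group on $x_1,x_2$.  For a finite
$\Fp F$-module~$A$, let $Z^1(F,A)$ be the space of continuous maps
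$\delta \colon F \to A$ with
$\delta(ff') = \delta(f) + f \cdot \delta(f')$.  We use three standard
facts; see~\cite{RiZa10}.
\begin{enumerate}
\item[(F1)] Evaluation at $x_1,x_2$ is an isomorphism
  $Z^1(F,A) \to A \oplus A$.  In particular, surjections of modules
  induce surjections of cocycle spaces.
\item[(F2)] An open subgroup $U \le F$ satisfies
  $d(U) = \dim \Hom(U,\Fp) = \lvert F:U \rvert + 1$.
\item[(F3)] (Shapiro's lemma.)  Let $U \le F$ be open and
  $E = \Fp^{U \backslash F}$.  Restricting cocycles to $U$ and
  evaluating at the trivial coset gives a surjection
  $Z^1(F,E) \to \Hom(U,\Fp)$, whose kernel consists of the
  coboundaries.
\end{enumerate}

\section{Uniformly branch groups}\label{sec:uniform}

We first explain why Theorem~\ref{thm:uniform} contains
Theorem~\ref{thm:main}.  Recall that $\Phi(P_1) \subseteq \Phi(P_2)$
for pro-$p$ groups $P_1 \le P_2$.

\begin{proposition}\label{prop:regular-uniform}
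  Every finitely generated regular branch pro-$p$ group $\Gamma$ is
  isomorphic to a uniformly branch subgroup of~$W$.  If
  $\Gamma \le W$, then $\Gamma$ itself is uniformly branch.
\end{proposition}

\begin{proof}
  The open subgroup $K$ is finitely generated.  Hence $\Phi(K)$ is
  open and contains $\St_\Gamma(D)$ for some $D \in \mathbb{N}$.  For
  every vertex $v$ we obtain
  \[
    \St_{\Gamma^v}(D) \subseteq \St_\Gamma(D) \subseteq \Phi(K) \subseteq \Phi(K_v).
  \]
  This proves the second assertion.

  In general, transitivity forces the tree to have degree $p^k$ for
  some~$k$.  Refine the chain of stabilisers of the vertices along a
  ray to a chain whose successive indices equal~$p$.  The associated
  coset tree is $p$-adic, and its levels $0,k,2k,\dots$ are the levels
  of the original tree.  The action of $\Gamma$ on it is faithful and
  spherically transitive, and by Sylow's theorem we may assume that
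  $\Gamma \le W$.  Let $v$ be a vertex of the new tree, and let
  $u_1,\dots,u_r$ be the original vertices in $T_v$ that are nearest
  to~$v$.  An element of $\St_{\Gamma^v}(k+kD)$ fixes each $u_i$ and
  restricts to an element of $\Phi(K_{u_i})$.  It therefore lies in
  $\prod_i \Phi(K_{u_i}) \subseteq \Phi(K_v)$.
\end{proof}

From now on $\Gamma \le W$ is uniformly branch, $D$ is as
in~\eqref{equ:uniform}, and $\kappa = \lvert W : \St_W(D) \rvert$.

\begin{lemma}\label{lem:basic}
  For every vertex $v$ and all $j,h \in \mathbb{N}_0$ the following
  hold:
  \begin{enumerate}
  \item[\textup{(i)}] $\lvert \Gamma^v : \Phi(K_v) \rvert$
    divides~$\kappa$; in particular, $K_v$ is finitely generated;
  \item[\textup{(ii)}] on the $h$th level of $T_v$, the group $K_v$
    has at most $\kappa$ orbits, each of size at least $p^h/\kappa$;
  \item[\textup{(iii)}]
    $\Rist(j+D) \subseteq \St_\Gamma(j+D) \subseteq \Phi(\Rist(j))$;
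    in particular, $\Rist(j)$ is open.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) is immediate from~\eqref{equ:uniform}.  Part (ii) follows,
  because $K_v$ is normal of index at most $\kappa$ in the spherically
  transitive group~$\Gamma^v$.  For (iii), an element of
  $\St_\Gamma(j+D)$ restricts on each $T_v$, $v \in X_j$, to an
  element of~$\Phi(K_v)$, and so it belongs to
  $\prod_{v \in X_j} \Phi(K_v) = \Phi(\Rist(j))$.
\end{proof}

The next lemma is a transfer argument.  For regular branch groups it
is closely related to the criterion for finite generation of
Bondarenko and Samoilovych~\cite{BoSa13}.

\begin{lemma}\label{lem:gamma-open}
  For every vertex $v$ and every $t \in \mathbb{N}$, the subgroup
  $\gamma_t(K_v)$ is open in~$K_v$.
\end{lemma}

\begin{proof}
  As $K_v$ is finitely generated, it suffices to show that its
  abelianisation is finite, that is, that every homomorphism
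  $\chi \colon K_v \to \Zp$ is trivial.  For $l \in \mathbb{N}_0$ let
  $P_l \le K_v$ be the product of the groups $K_u$, where $u$ runs
  through level $lD$ of~$T_v$.  By~\eqref{equ:uniform} we have
  $P_{l+1} \subseteq \Phi(P_l)$, and hence
  $\chi(P_l) \subseteq p^l \Zp$.

  Let $g \in K_v$.  For each cycle $C$ of $g$ on level $lD$ of $T_v$
  choose $u_C \in C$, and let $y_C \in \Gamma^{u_C}$ be the
  restriction of $g^{\lvert C \rvert}$.  Then
  $y_C^{\,\kappa} \in K_{u_C}$.  Put $N = p^{lD} \kappa$.  The element
  $g^N$ is the product, over all cycles~$C$, of the $\lvert C \rvert$
  conjugates of $(y_C^{\,\kappa})^{N/(\kappa \lvert C \rvert)}$ under
  $1,g,\dots,g^{\lvert C \rvert -1}$.  Thus
  $N \chi(g) = (N/\kappa) \sum_C \chi(y_C^{\,\kappa})$, and so
  $\kappa \chi(g) \in p^l \Zp$.  Since $l$ is arbitrary,
  $\chi(g) = 0$.
\end{proof}

We also need a well-known fact about subdirect products;
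compare~\cite{BrMi09}.

\begin{lemma}\label{lem:subdirect}
  Let $t \in \mathbb{N}$ and let $H \le P_0 \times \dots \times P_t$,
  for pro-$p$ groups $P_0,\dots,P_t$.  If $H$ projects onto
  $P_i \times P_{i'}$ whenever $i \ne i'$, then $H$ contains
  $\gamma_t(P_0) \times \dots \times \gamma_t(P_t)$.
\end{lemma}

\begin{proof}
  Given $y_1,\dots,y_t \in P_0$, choose $h_i \in H$ with $0$th
  coordinate $y_i$ and $i$th coordinate~$1$.  Then
  $[h_1,\dots,h_t] = ([y_1,\dots,y_t],1,\dots,1)$.  Hence $H$ contains
  $\gamma_t(P_0)$, and the claim follows by symmetry.
\end{proof}

\section{Twisted direct sums and numbers of generators}\label{sec:modules}

For a pro-$p$ group $U$ and a finite $\Fp U$-module~$A$, let
$\rk_U(A)$ be the largest dimension of a section of $A$ on which $U$
acts trivially.  If every submodule of $A$ can be generated by $r$
elements, then $\rk_U(A) \le r$.  Clearly, $\rk_U(A) \le \rk_{U'}(A)$
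for $U' \le U$.  Intersecting a section with a submodule $B$ shows
that
\begin{equation}\label{equ:subadditive}
  \rk_U(B) \le \rk_U(A) \le \rk_U(B) + \rk_U(A/B).
\end{equation}

For the groups studied in \cite[Sec.~5]{KlTh25}, the submodules of the
iterated twisted direct sum $M_k$ form a single chain, indexed by the
$k$-tuples over a $p$-element set in lexicographic order.  For an
arbitrary transitive $p$-group, the same index set still controls the
submodules, provided that it is ordered componentwise.  The resulting
bound is due to Kov\'acs and Newman~\cite{KoNe88}; see
also~\cite{BKR95}.  For completeness we include the known argument
with leading terms.

\begin{proposition}\label{prop:antichain}
  There is a non-increasing function
  $\varepsilon \colon (0,\infty) \to (0,1]$, with
  $\varepsilon(s) \to 0$ as $s \to \infty$, such that
  \[
    \rk_U(\Fp^\Omega) \le \varepsilon(\lvert \Omega \rvert) \, \lvert \Omega \rvert
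  \]
  whenever a pro-$p$ group $U$ acts transitively on a finite
  set~$\Omega$.
\end{proposition}

\begin{proof}
  Let $\lvert \Omega \rvert = p^k$ and $\omega \in \Omega$.  Choose a
  chain $U_\omega = U_0 < U_1 < \dots < U_k = U$, with each term
  normal of index $p$ in the next, and elements
  $y_i \in U_i \smallsetminus U_{i-1}$.  The points of $\Omega$ are
  \[
    \omega(a) = \omega^{\, y_1^{a_1} \cdots y_k^{a_k}}, \qquad
    a = (a_1,\dots,a_k) \in J = \{0,\dots,p-1\}^k.
  \]
  Order $J$ lexicographically, with the last coordinate being the most
  significant.  The \emph{leading index} of a non-zero
  $m \in \Fp^\Omega$ is the largest $a$ with $m(\omega(a)) \ne 0$.

  Suppose that $m$ has leading index $a$ and that $a_r < p-1$.  For
  $b \in J$ with $b_r < p-1$, let $b^+$ be obtained by increasing
  $b_r$ by~$1$.  Put $z_i = y_{i+1}^{\,a_{i+1}} \cdots y_k^{\,a_k}$
  and $g = z_r^{\,-1} y_r z_r$.  We claim that $m^g$ has leading
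  index~$a^+$.  Let $b \le a$.  If $b_l = a_l$ for all $l>r$, then
  $\omega(b)^g = \omega(b^+)$, and $b^+ \le a^+$ with equality only
  for $b=a$.  Otherwise there is $i>r$ such that $b_i < a_i$ and
  $b_l = a_l$ for $l>i$.  As $y_r \in U_{i-1} \trianglelefteq U_i$, we
  have $g \in z_i^{\,-1} U_{i-1} z_i$.  Hence $g$ preserves the set
  \[
    \omega^{\, U_{i-1} y_i^{b_i} z_i} = \{ \omega(c) \mid c_l = b_l \text{ for } l \ge i \},
  \]
  all of whose points have index smaller than~$a^+$.  This proves the
  claim.

  Now let $Y$ be a submodule.  Among the leading indices of elements
  of~$Y$, take those that are minimal in the componentwise order, and
  choose one element of $Y$ for each.  By the claim, the submodule
  generated by these elements has the same leading indices as~$Y$, and
  thus it equals~$Y$.  So the number of generators of $Y$ is at most
  the size of a largest antichain in~$J$.  By~\cite{BTK51}, such an
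  antichain is given by the tuples with coordinate sum
  $\lfloor k(p-1)/2 \rfloor$.  By the central limit theorem, their
  proportion in $J$ tends to $0$ as $k \to \infty$.
\end{proof}

The following is the analogue, for our purposes, of the count in
\cite[Sec.~6]{KlTh25}.

\begin{proposition}\label{prop:layers}
  Let $U \le \Gamma$ and $0 \le a \le j$.  Then the image
  $\overline{U}$ of $U$ in $\Gamma/\Rist(j)$ satisfies
  \[
    d(\overline{U}) \le p^{j-a} + (a+p^D) \rk_U(M_j).
  \]
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:basic}(iii), the level stabilisers induce on
  $\overline{U}/\Phi(\overline{U})$ a filtration whose factors are
  images of the layers $\St_U(l)/\St_U(l+1)$, for $0 \le l < j+D$.
  The $l$th layer is a $U$-submodule of~$M_l$, and $U$ acts trivially
  on its image.  Therefore
  \[
    d(\overline{U}) \le \sum\nolimits_{l<j+D} \rk_U(M_l).
  \]

  For $0 \le i \le p$, the functions on $X_{l+1}$ that are polynomial
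  of degree less than $i$ in the last letter form a submodule
  of~$M_{l+1}$.  These submodules give a filtration with $p$ factors,
  each isomorphic to~$M_l$.  So~\eqref{equ:subadditive} yields
  $\rk_U(M_l) \le \rk_U(M_{l+1}) \le p \rk_U(M_l)$.

  The terms with $l < j-a$ contribute at most
  $\sum_{l<j-a} p^l \le p^{j-a}$.  Those with $j-a \le l < j$
  contribute at most $a \rk_U(M_j)$, and those with $j \le l < j+D$ at
  most $p^D \rk_U(M_j)$.
\end{proof}

\section{Random lifts}\label{sec:lifts}

Let $g_1,g_2$ be independent Haar-random elements of~$\Gamma$, and let
$\pi \colon F \to \Gamma$ be the homomorphism with
$\pi(x_i) = g_i$.  We let $F$ act on $T$ via~$\pi$, and we write $F_w$
for the stabiliser of a vertex~$w$.  Let $\cF_j$ be the finite
$\sigma$-algebra generated by the cosets $\Rist(j) g_1$ and
$\Rist(j) g_2$; thus $\cF_j \subseteq \cF_{j+1}$.  The following
objects depend only on these two cosets:
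\begin{itemize}
\item the action of $F$ on~$X_j$, and the size $s_j$ of its smallest
  orbit;
\item the normal subgroup $R_j = \pi^{-1}(\Rist(j))$ of~$F$;
\item for $w \in X_j$, the kernel $H_w$ of the natural map
  $F_w \to \Gamma^w/K_w$.
\end{itemize}
Note that $R_j \le H_w \trianglelefteq F_w$ and
$\lvert F_w : H_w \rvert \le \kappa$.  For $S \subseteq X_j$,
restriction to the subtrees below the vertices of $S$ gives a
homomorphism
\[
  \sigma_S \colon \bigcap\nolimits_{w \in S} H_w \longrightarrow
  K_S = \prod\nolimits_{w \in S} K_w,
\]
which does depend on $g_1,g_2$ themselves.  We estimate the
probability that it maps a given subgroup onto~$K_S$.

\begin{definition}
  Let $H \le F$ be open and let $\lambda \in M_j$ be fixed by~$H$.  We
  write $\nu_H(\lambda)$ for the rank of the linear map
  \[
    Z^1(F,M_j) \longrightarrow \Hom(H,\Fp), \qquad
    \delta \longmapsto \bigl( f \mapsto \langle \lambda, \delta(f) \rangle \bigr).
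  \]
  If $H$ fixes the non-empty set $S \subseteq X_j$ pointwise, we put
  $\nu_H(S) = \min \nu_H(\lambda)$, where $\lambda$ runs through the
  non-zero elements of $M_j$ whose support lies in $S$ and in a single
  $F$-orbit.
\end{definition}

\begin{proposition}\label{prop:lifts}
  Condition on~$\cF_j$.  Let $S \subseteq X_j$ consist of one or two
  vertices, and let $H \le \bigcap_{w \in S} H_w$ be an open subgroup,
  both chosen in terms of the given cosets.  Then
  \[
    \mathbb{P}\bigl( \sigma_S(H) \ne K_S \mid \cF_j \bigr) \le \kappa^2 p^{-\nu_H(S)}.
  \]
\end{proposition}

\begin{proof}
  Fix representatives $h_1,h_2$ of the two cosets, and define
  $\pi_0 \colon F \to \Gamma$ by $\pi_0(x_i) = h_i$.  Write
  \[
    A = \Rist(j)/\Phi(\Rist(j)) = \bigoplus\nolimits_{w \in X_j} V_w,
    \qquad \text{where } V_w = K_w/\Phi(K_w),
  \]
  and let $f \in F$ act on $A$ by $y \mapsto \pi_0(f) y \pi_0(f)^{-1}$.
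  The map $f \mapsto \pi(f) \pi_0(f)^{-1} \in \Rist(j)$ induces a
  cocycle $\delta \in Z^1(F,A)$.  The elements $g_i h_i^{-1}$ are
  independent and Haar-random in $\Rist(j)$, so by (F1) the cocycle
  $\delta$ is uniformly distributed.

  If $\sigma_S(H) \ne K_S$, then some non-zero linear form $\Lambda$
  on $\bigoplus_{w \in S} V_w$ vanishes on the image
  of~$\sigma_S(H)$.  There are at most $\kappa^2$ such forms.  Fix one
  of them and extend it by zero on the other summands of~$A$.  Let
  $\sigma_S^0$ be defined like $\sigma_S$, with $\pi_0$ in place
  of~$\pi$.  Then
  \[
    \Lambda(\sigma_S(f)) = \Lambda(\delta(f)) + \Lambda(\sigma_S^0(f))
    \qquad \text{for $f \in H$.}
  \]
  Hence the cocycles $\delta$ for which $\Lambda$ vanishes on
  $\sigma_S(H)$ form either the empty set or a coset of the kernel of
  the linear map $\delta \mapsto \Lambda \circ \delta \vert_H$.  It
  remains to show that this map has rank at least~$\nu_H(S)$.

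  Fix $u \in X_j$.  The pro-$p$ group $\Gamma_u$ preserves a complete
  flag in $V_u$ and acts trivially on its factors.  Transporting the
  flag to all $V_w$ by conjugation, we obtain submodules
  $0 = A_0 < A_1 < \dots < A_r = A$ together with isomorphisms
  $A_i/A_{i-1} \cong M_j$ that respect the decompositions over~$X_j$.
  Let $i$ be minimal with $\Lambda(A_i) \ne 0$.  On $A_i/A_{i-1}$ the
  form $\Lambda$ is given by $\langle \lambda', \cdot \rangle$, for a
  non-zero $\lambda' \in M_j$ supported in~$S$.  Let $O$ be an
  $F$-orbit on which $\lambda'$ is non-zero, and let $\lambda$ agree
  with $\lambda'$ on $O$ and vanish elsewhere.  By (F1), every cocycle
  with values in the direct summand $\Fp^O$ of $M_j$ lifts to a
  cocycle with values in~$A_i$.  Considering only such lifts, we see
  that the rank in question is at least
  $\nu_H(\lambda) \ge \nu_H(S)$.
\end{proof}

To bound $\nu_H(S)$ from below, we show that a function with small
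support generates a large submodule.

\begin{lemma}\label{lem:block}
  Let $\lambda \in M_j$ be non-zero and supported on at most two
  vertices of a single $F$-orbit.  Then there are $w \in X_j$ and a
  subgroup $U$ with $F_w \le U \le F$ and
  $\lvert U : F_w \rvert \le p$ such that the submodule $Y$ generated
  by $\lambda$ contains the characteristic function $1_B$ of
  $B = w^U$.  In particular,
  $\dim Y \ge \lvert F : U \rvert \ge s_j/p$.
\end{lemma}

\begin{proof}
  Let $w$ lie in the support of $\lambda$, and put $O = w^F$.  The
  functions with sum zero form the unique maximal submodule
  of~$\Fp^O$.  So, if the sum of the values of $\lambda$ is not zero,
  then $Y = \Fp^O$ and we take $U = F_w$.

  Otherwise we may assume that $\lambda = e_w - e_{w^f}$, with
  $f \notin F_w$.  The identity
  \[
    e_w - e_{w^{gg'}} = (e_w - e_{w^{g'}}) + (e_w - e_{w^g})^{g'}
  \]
  shows that $U^* = \{ g \in F \mid e_w - e_{w^g} \in Y \}$ is a
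  subgroup, and it properly contains~$F_w$.  Choose $U \le U^*$
  containing $F_w$ with index~$p$.  Since $\lvert B \rvert = p$, we
  have $1_B = \sum_{y \in B} (e_y - e_w) \in Y$.

  In both cases $B$ has exactly $\lvert F:U \rvert$ translates, and
  these are pairwise disjoint.
\end{proof}

\begin{proposition}\label{prop:nu}
  Let $w \in X_j$, and let $S \subseteq X_j$ consist of one or two
  vertices.  Then the following hold:
  \begin{enumerate}
  \item[\textup{(i)}]
    $\nu_{H_w}(\{w\}) \ge \lvert w^F \rvert - \log_p \kappa$;
  \item[\textup{(ii)}]
    $\nu_H(S) \ge s_j/p - \varepsilon(\lvert F:H \rvert) \, \lvert F:H \rvert$
    for every open subgroup $H$ that fixes $S$ pointwise;
  \item[\textup{(iii)}] $\nu_{R_j}(S) \ge s_j/p - \max d(U/R_j)$,
    where $U$ runs through the subgroups of $F$ that contain $F_u$ for
    some $u \in X_j$.
  \end{enumerate}
\end{proposition}

\begin{proof}
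  Suppose that the open subgroup $H$ fixes $\lambda \in M_j$.  Let $Y$
  be the submodule generated by~$\lambda$, and put
  $E = \Fp^{H \backslash F}$.  The map
  \[
    \theta \colon M_j \longrightarrow E, \qquad
    \theta(m)(Hf) = \langle \lambda, f \cdot m \rangle,
  \]
  is a homomorphism of modules with kernel~$Y^\perp$.  So its image
  $C$ has dimension $\dim Y$.  By~(F1), the number $\nu_H(\lambda)$ is
  the dimension of the image of $Z^1(F,C)$ under the map in~(F3).

  Suppose in particular that $F_u \le U \le F$ and $B = u^U$, for some
  $u \in X_j$, and take $H = U$ and $\lambda = 1_B$.  The translates
  of $B$ are disjoint, so that $C = E$ and the image is all of
  $\Hom(U,\Fp)$.  Restricting further and using~(F2), we obtain
  \begin{equation}\label{equ:nu-block}
    \nu_N(1_B) = \lvert F:U \rvert + 1 - d(U/N)
    \qquad \text{for every open $N \trianglelefteq U$.}
  \end{equation}

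  (i) Apply \eqref{equ:nu-block} with $U = F_w$ and $N = H_w$.

  (ii) Let $\lambda$ be as in the definition of $\nu_H(S)$.  By (F3),
  the kernel of $Z^1(F,C) \to \Hom(H,\Fp)$ consists of the
  coboundaries of those elements of $E$ that are fixed by $F$
  modulo~$C$.  These elements form a space of dimension at most
  $\dim C + \rk_F(E)$.  As $\dim Z^1(F,C) = 2 \dim C$, we conclude
  that
  \[
    \nu_H(\lambda) \ge \dim Y - \rk_F(E).
  \]
  Now use Lemma~\ref{lem:block} and Proposition~\ref{prop:antichain}.

  (iii) The normal subgroup $R_j$ acts trivially on~$M_j$.  Hence each
  $\delta \in Z^1(F,M_j)$ restricts to a homomorphism on $R_j$, with
  $\delta(frf^{-1}) = f \cdot \delta(r)$ for $f \in F$ and
  $r \in R_j$.  Thus $\delta(R_j)$ is a submodule, and if it is
  orthogonal to $\lambda$ then it is orthogonal to~$Y$.  With $U$ and
  $B$ as in Lemma~\ref{lem:block}, this gives
  $\nu_{R_j}(\lambda) \ge \nu_{R_j}(1_B)$, and \eqref{equ:nu-block}
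  applies with $N = R_j$.
\end{proof}

\section{Orbits of a random subgroup and of its stabilisers}\label{sec:orbits}

In view of Proposition~\ref{prop:nu}(iii), we need to show that $s_j$
is large and that the groups $U/R_j$ have few generators.  For the
first task we follow the plan used by Ab\'ert and
Vir\'ag~\cite[Sec.~3]{AbVi05} for iterated wreath products: small
orbits die out, and large orbits rarely split.  Observe that the
sequence $(s_j)$ is non-decreasing.

\begin{lemma}\label{lem:small-orbits}
  Almost surely, $s_j \to \infty$ as $j \to \infty$.
\end{lemma}

\begin{proof}
  Fix $s \in \mathbb{N}$, and let $j \ge 1$.  Let $Z \subseteq X_j$ be
  a non-empty set of at most $s$ vertices.  There are at most $pjs$
  vertices $u$ such that $T_u$ misses $Z$ while the subtree at the
  parent of $u$ meets~$Z$.  The corresponding subtrees $T_u$ cover
  $X_j \smallsetminus Z$, and the groups $K_u$ fix $Z$ pointwise.  By
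  Lemma~\ref{lem:basic}(ii), the pointwise stabiliser of $Z$ in
  $\Gamma$ has at most $s + \kappa pjs \le 2\kappa pjs$ orbits
  on~$X_j$.  Choosing one entry after another, we see that $\Gamma$
  has at most $(2 \kappa pjs)^s$ orbits on $s$-tuples, and hence on
  $s$-element subsets, of~$X_j$.

  Let $\mathcal{Z}$ be one of the orbits on subsets.  Its members
  cover~$X_j$, so that $\lvert \mathcal{Z} \rvert \ge p^j/s$.  A given
  member is invariant under both $g_1$ and $g_2$ with probability
  $\lvert \mathcal{Z} \rvert^{-2}$.  Therefore the expected number of
  $F$-invariant $s$-element subsets of $X_j$ is
  \[
    \sum\nolimits_{\mathcal{Z}} \lvert \mathcal{Z} \rvert^{-1}
    \le s \, (2\kappa pjs)^s \, p^{-j},
  \]
  which tends to $0$ as $j \to \infty$.  This holds for every~$s$, so
  the sequence $(s_j)$ is bounded with probability~$0$.
\end{proof}

\begin{proposition}\label{prop:orbits}
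  Almost surely there exists $\mu > 0$ such that $s_j \ge \mu p^j$ for
  all~$j$.
\end{proposition}

\begin{proof}
  Let $O \subseteq X_j$ be an $F$-orbit, with lexicographically first
  vertex~$w$.  We call $O$ \emph{good} if
  $\sigma_{\{w\}}(H_w) = K_w$, and \emph{bad} otherwise.  If $O$ is
  good, Lemma~\ref{lem:basic}(ii) shows that every $F$-orbit on
  $X_{j+h}$ below $O$ has size at least $p^h/\kappa$.  By
  Propositions~\ref{prop:lifts} and~\ref{prop:nu}(i),
  \[
    \mathbb{P}(\text{$O$ is bad} \mid \cF_j) \le \kappa^3 p^{-\lvert O \rvert}.
  \]
  Whether $O$ is good depends only on $g_1,g_2$ modulo
  $\Phi(\Rist(j))$.  By Lemma~\ref{lem:basic}(iii), it is thus decided
  by~$\cF_{j+D}$.

  Choose $s$ such that $p^D \kappa^3 p^{-s} \le 1/2$, and fix~$j_0$.
  Let $N_t$ be the number of orbits on $X_{j_0+tD}$ that lie below a
  bad orbit at each of the levels $j_0, j_0+D, \dots, j_0+(t-1)D$.
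  This set of orbits is determined by $\cF_{j_0+tD}$.  Each orbit
  counted by $N_{t+1}$ lies below a bad one among those counted
  by~$N_t$, and at most $p^D$ of them lie below the same one.  Hence,
  on the event $\{ s_{j_0} \ge s \} \in \cF_{j_0}$, we have
  \[
    \mathbb{E}(N_{t+1} \mid \cF_{j_0+tD}) \le N_t/2.
  \]
  It follows that, almost surely on this event, $N_t = 0$ for
  some~$t$.  Then every orbit at level $j_1 = j_0+tD$ lies below a
  good orbit, and so $s_j \ge p^{j-j_1}/\kappa$ for all~$j$.  By
  Lemma~\ref{lem:small-orbits}, the union of the events
  $\{ s_{j_0} \ge s \}$, for $j_0 \in \mathbb{N}$, has
  probability~$1$.
\end{proof}

Next we show that a vertex stabiliser moves most vertices of the same
level in large orbits.  By Proposition~\ref{prop:antichain}, this
provides the substitute for uniseriality that we require.

\begin{proposition}\label{prop:suborbits}
  Almost surely,
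  \[
    p^{-j} \max\nolimits_{w \in X_j} \rk_{F_w}(M_j) \longrightarrow 0
    \qquad \text{as $j \to \infty$.}
  \]
\end{proposition}

\begin{proof}
  Fix $h \in \mathbb{N}$ and a rational number $\mu > 0$.  We call a
  pair $(w,x)$ of distinct vertices in $X_j$ \emph{tight} if
  $\lvert x^{F_w} \rvert \le p^{2h}$.  Suppose that
  $s_j \ge \mu p^j$ and that $(w,x)$ is tight; both conditions are
  decided by~$\cF_j$.  Then $H = H_w \cap H_x$ satisfies
  \[
    \mu p^j \le \lvert F : H \rvert \le \kappa^2 p^{2h} p^j,
  \]
  and Proposition~\ref{prop:nu}(ii) gives
  \[
    \nu_H(\{w,x\}) \ge \bigl( \mu/p - \varepsilon(\mu p^j) \kappa^2 p^{2h} \bigr) p^j \ge 3j
  \]
  for all $j$ beyond a bound that depends only on $p,\kappa,h,\mu$.
  For such~$j$, Proposition~\ref{prop:lifts} shows that the
  probability that $s_j \ge \mu p^j$ and that some tight pair violates
  \begin{equation}\label{equ:tight}
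    \sigma_{\{w,x\}}(H_w \cap H_x) = K_w \times K_x
  \end{equation}
  is at most $p^{2j} \kappa^2 p^{-3j}$.  We apply the Borel--Cantelli
  lemma for each rational~$\mu$ and use
  Proposition~\ref{prop:orbits}.  It follows that, almost surely,
  \eqref{equ:tight} holds for all tight pairs at all sufficiently
  large levels~$j$.

  Consider such a level~$j$.  Let $w',x' \in X_{j+h}$ lie below
  distinct vertices $w,x \in X_j$.  We claim that
  \begin{equation}\label{equ:suborbit}
    \lvert (x')^{F_{w'}} \rvert \ge p^h/\kappa.
  \end{equation}
  If $(w,x)$ is tight, then by~\eqref{equ:tight} every element of
  $K_x$ is induced by an element of $F$ that acts trivially on~$T_w$,
  and Lemma~\ref{lem:basic}(ii) applies.  If $(w,x)$ is not tight,
  then $\lvert F_w : F_{w'} \rvert \le p^h$ implies that
  \[
    \lvert (x')^{F_{w'}} \rvert \ge \lvert x^{F_{w'}} \rvert
    \ge \lvert x^{F_w} \rvert / p^h > p^h.
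  \]

  Thus, apart from the $p^h$ vertices below~$w$, all vertices of
  $X_{j+h}$ lie in $F_{w'}$-orbits that
  satisfy~\eqref{equ:suborbit}.  Decomposing $M_{j+h}$ according to
  these orbits, we deduce from~\eqref{equ:subadditive} and
  Proposition~\ref{prop:antichain} that
  \[
    \rk_{F_{w'}}(M_{j+h}) \le p^h + \varepsilon(p^h/\kappa) \, p^{j+h}
    \qquad \text{for all $w' \in X_{j+h}$.}
  \]
  So the upper limit of the sequence in the statement is almost surely
  at most $\varepsilon(p^h/\kappa)$.  As $h \in \mathbb{N}$ was
  arbitrary, the result follows.
\end{proof}

\section{Open subgroups, lower rank and Hausdorff dimension}\label{sec:proofs}

We now assemble the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}]
  By Proposition~\ref{prop:regular-uniform}, it suffices to prove
  Theorem~\ref{thm:uniform}.  We keep the notation of the previous two
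  sections and show that $G = \pi(F)$ is almost surely open.

  Let $\Delta_j$ be the maximum of $d(U/R_j)$ over all subgroups
  $U \le F$ that contain $F_w$ for some $w \in X_j$.  For such $U$ we
  have $\rk_U(M_j) \le \rk_{F_w}(M_j)$, and $U/R_j$ is isomorphic to
  the image of $\pi(U)$ in $\Gamma/\Rist(j)$.
  Propositions~\ref{prop:layers} and~\ref{prop:suborbits} show that,
  almost surely, $\limsup_j p^{-j} \Delta_j \le p^{-a}$ for
  every~$a$.  Hence $\Delta_j = o(p^j)$ almost surely.

  Let $E_j \in \cF_j$ be the event that $\nu_{R_j}(S) \ge 3j$ for all
  two-element subsets $S \subseteq X_j$.  By
  Propositions~\ref{prop:nu}(iii) and~\ref{prop:orbits}, almost surely
  $E_j$ occurs for all sufficiently large~$j$.  By
  Proposition~\ref{prop:lifts}, the probability that $E_j$ occurs and
  that $\sigma_S(R_j) \ne K_S$ for some two-element subset $S$ is at
  most $p^{2j} \kappa^2 p^{-3j}$.  The Borel--Cantelli lemma therefore
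  yields, almost surely, a level $j \ge 1$ such that
  \[
    G \cap \Rist(j) = \pi(R_j) \le \prod\nolimits_{w \in X_j} K_w
  \]
  projects onto $K_w \times K_x$ for all distinct $w,x \in X_j$.  By
  Lemma~\ref{lem:subdirect}, the group $G$ contains
  $\prod_{w \in X_j} \gamma_t(K_w)$, where $t = p^j-1$.  This product
  is open in $\Gamma$, by Lemmas~\ref{lem:gamma-open}
  and~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower-rank}]
  Let $H \le \Gamma$ be open.  The event $g_1,g_2 \in H$ has positive
  probability, and conditioning on it shows that $Q(H,2) = 1$.  In
  particular, $H$ contains a $2$-generated open subgroup.  On the
  other hand, $H$ meets the infinite groups $K_w$, $w \in X_1$,
  non-trivially.  So it contains a direct product of two non-trivial
  pro-$p$ groups and is not procyclic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
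  For $G \le \Gamma$ put
  $\ell_n(G) = \log_p \lvert G : \St_G(n) \rvert$.  By
  \cite[Thm.~2.4]{BaSh97}, the Hausdorff dimension of $G$ is
  $\liminf_n \ell_n(G)/\ell_n(\Gamma)$.  The trivial subgroup has
  dimension~$0$ and open subgroups have dimension~$1$, so we may
  suppose that $0 < \alpha < 1$.

  Using the expansion of $\alpha$ in base~$p$, choose finitely or
  infinitely many vertices $v_i \in X_{j_i}$, none below another, such
  that $\sum_i p^{-j_i} = \alpha$.  The groups $K_v$, $v \in X_j$, are
  conjugate and their product is open.  Thus, for $v \in X_j$ and
  all~$n$,
  \begin{equation}\label{equ:dim-K}
    \ell_n(\Gamma) - \log_p \lvert \Gamma : \Rist(j) \rvert
    \le p^j \ell_n(K_v) \le \ell_n(\Gamma).
  \end{equation}
  Let $G$ be generated by two Haar-random elements of the Cartesian
  product $\prod_i K_{v_i} \le \Gamma$.  By~\eqref{equ:dim-K} we have
  $\ell_n(G) \le \alpha \, \ell_n(\Gamma)$ for all~$n$.

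  Each finite subproduct $P_r = K_{v_1} \times \dots \times K_{v_r}$
  is a direct factor of an open subgroup $H$ of~$\Gamma$: take
  $j \ge j_1,\dots,j_r$ and add the groups $K_u$ for those
  $u \in X_j$ that lie below none of $v_1,\dots,v_r$.  As $Q(H,2)=1$,
  also $Q(P_r,2) = 1$.  So, almost surely, $G$ projects onto an open
  subgroup of $P_r$ for every~$r$.  Then \eqref{equ:dim-K} gives
  \[
    \ell_n(G) \ge \bigl( p^{-j_1} + \dots + p^{-j_r} \bigr) \ell_n(\Gamma) - c_r,
  \]
  with $c_r$ independent of~$n$.  Since $\ell_n(\Gamma) \to \infty$,
  the group $G$ almost surely has dimension~$\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walks}]
  We use the following known facts.  The abstract group $L$ is
  finitely generated and regular branch, and it has the congruence
  subgroup property; see \cite{Gr00} for the Grigorchuk group and
  \cite{FeZu14,FeGaUr17} for GGS-groups.  Moreover, every finitely
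  generated subgroup of $L$ is closed in the profinite topology; see
  \cite{GrWi03} and \cite{FrLe20}, respectively.  Hence, if $\Gamma$
  denotes the closure of $L$ in~$W$, then
  $H = L \cap \overline{H}$ for every finitely generated abstract
  subgroup $H \le L$.  In particular, $H$ has finite index in $L$ as
  soon as its closure $\overline{H}$ is open in~$\Gamma$.

  Let $\mathcal{O} \subseteq \Gamma \times \Gamma$ be the set of pairs
  that generate an open subgroup.  It has Haar measure~$1$, by
  Theorem~\ref{thm:main}.  It is also open: if a pair generates the
  open subgroup~$G$, then $\Phi(G)$ is open, and every pair that is
  congruent to the given one modulo $\Phi(G)$ generates~$G$.  In each
  finite quotient of $\Gamma$ the random walk driven by $\tau$ is
  irreducible and aperiodic, and so it equidistributes.  Therefore the
  distribution of $(y_n,z_n)$ converges weakly to the Haar measure on
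  $\Gamma \times \Gamma$.  As $\mathcal{O}$ is open, we conclude that
  $\mathbb{P}((y_n,z_n) \in \mathcal{O}) \to 1$.
\end{proof}

\end{document}
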